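\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\ensuremath{\mathsf{Locate}}}
\newcommand{\ren}{\ensuremath{\mathsf{Rename}[\eps]}}
\newcommand{\fil}{\ensuremath{\mathsf{Filter}}}
\newcommand{\fd}{\ensuremath{\mathsf{FirstDiff}}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Adaptive Renaming: Patience Is Needed Only Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In adaptive renaming, an unknown number $k$ of asynchronous processes must acquire distinct names from a range that is small in terms of $k$. Using test-and-set objects, Alistarh, Aspnes, Giakkoupis and Woelfel obtained $O(k)$ names in $O(\log\log k)$ steps per process when $k$ is known. When $k$ is unknown, their algorithm needs $O((\log\log k)^2)$ steps.

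We close this gap and determine the trade-off between names and steps. For every $\eps\in(0,1/2]$, our algorithm \ren{} assigns names at most $(1+\eps)k$ in $O(\log\log k+\log(1/\eps))$ steps per process, with high probability against a strong adversary and with no knowledge of $k$. Its first stage resembles the \fd{} allocation rule of Augustine, Moses, Redlich and Upfal: a process can do without global information if it probes until the answers differ. We also prove that every adaptive test-and-set algorithm needs $\log\log k+\log(1/\eps)-O(1)$ steps when $\eps\ge k^{-1/2}$, however many objects it uses.
\end{abstract}

\noindent\textbf{Key words.} Renaming, test-and-set, balanced allocation, randomized algorithms

\noindent\textbf{AMS subject classifications.} 68W15, 68W20, 60C05

\section{Introduction}\label{sec:intro}

Renaming is the task of giving distinct small integers, called names, to a set of concurrent processes~\cite{ABDPR90}. It is one of the basic symmetry-breaking problems of distributed computing, and it arises whenever threads must claim slots in a shared table. An algorithm is \emph{adaptive} if its running time and its largest name depend only on the number $k$ of processes that actually take part, a number that none of them knows.

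With test-and-set objects, renaming is a balls-into-bins problem in which each bin holds one ball. The challenge is to balance the number of probes against the number of bins. At one extreme, the names $1,\dots,k$ can be assigned adaptively in $O(\log k)$ steps per process~\cite{AACGZ11,AACGG14}. If $O(k)$ names are allowed and $k$ is known, then $O(\log\log k)$ steps suffice, as Alistarh, Aspnes, Giakkoupis and Woelfel showed in 2013~\cite{AAGW13}. They proved that this is optimal for algorithms that use a linear number of objects.

For unknown $k$, the same authors gave an algorithm with $O((\log\log k)^2)$ steps per process, and a variant with $O(k\log\log k)$ steps in total. The square comes from a binary search for the order of magnitude of $k$. The search makes about $\log\log k$ tests, and a reliable test costs about $\log\log k$ probes. This left the step complexity of adaptive renaming with $O(k)$ names open. To our knowledge, the bound has not been improved since.

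\head{Our Contribution.}
We remove the square, and we also reduce the number of names to $(1+o(1))k$. Throughout, $c\ge1$ is an arbitrary fixed integer, and the constants in our upper bounds depend only on $c$. We write $\log$ for the logarithm to base~$2$.

\medskip\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{Let $0<\eps\le1/2$, and let at most $k\ge2$ processes run \ren{} against a strong adversary. The algorithm is wait-free and the names are always distinct. With probability $1-O(k^{-c})$, every name is at most $k+\eps k/\log k$ and every process takes $O(\log\log k+\log(1/\eps))$ steps. The same bound holds for the expectation of the largest number of steps.}
\medskip

In particular, $k+k/\log k$ names can be had in $O(\log\log k)$ steps. For small $\eps$ the theorem also improves on the earlier bounds for known $k$, which we list below. Both terms in the step bound are necessary.

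\medskip\noindent\textbf{Theorem~\ref{thm:lower}} (abridged)\textbf{.}
\emph{Let $K\ge16$ and $\eps\ge K^{-1/2}$. Suppose that, for each $k\in[\sqrt K,K]$, a test-and-set renaming algorithm gives $k$ processes names at most $(1+\eps)k$ with probability at least $3/4$. Then in some sequential schedule of $K$ processes, some process takes more than $\log(\eps^{-1}\ln K)-8$ steps with probability at least $1/8$.}
\medskip

Thus the step complexity of adaptive renaming from test-and-set with $(1+\eps)k$ names is
\[
\Theta\bigl(\log\log k+\log(1/\eps)\bigr)\qquad\text{for }k^{-1/2}\le\eps\le1/2 .
\]
For smaller $\eps$ the lower bound is $\Omega(\log k)$, which is already the cost of exact renaming. The full theorem also shows that the $O(k\log\log k)$ total of~\cite{AAGW13} cannot be improved to $o(k\log\log k)$.

The first stage of our algorithm resembles the \fd{} rule of Augustine, Moses, Redlich and Upfal~\cite{AMRU16}. Earlier threshold rules for balanced allocation had to know the number of balls. Under \fd{}, a ball instead probes until two answers differ. It gives up only after a long run of equal answers, which layered induction shows is unlikely to mislead it. The analysis counts probes in canonical configurations that can only cost more than the real ones.

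In our algorithm, a process looks for an array size at which its probes change from losing to winning. The new point is that it needs only \emph{one} long run of losses for the whole search, rather than one for each test. We give each history of answers its own array. Then the effects of misleading losses compound, even when they occur at different sizes, and no process suffers more than $\log\log k+O(1)$ of them. This reduces the search to a game of twenty questions with a bounded number of lies. A second stage then packs the names tightly.

\head{Related Work.}
Alistarh et al.~\cite{AAGGG10} obtained $(1+\eps)k$ names adaptively from registers, with polylogarithmically many steps per process on average. For known $k$, Berenbrink et al.~\cite{BBEFN21} obtained $k+k/\mathrm{polylog}\,k$ names in $O((\log\log k)^2)$ steps. For sequential insertions and known $k$, funnel hashing~\cite{FKK24} fills a table to load $1-\eps$ with $O(\log^2(1/\eps)+\log\log k)$ probes per key. That is optimal for schemes that keep the first free cell they find. Our processes often win an object and move on, so that lower bound does not apply to them.

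If a bound of $O(k)$ on the names must hold in every execution, then $\Omega(\log k)$ steps per process are necessary on average~\cite{AACGG14}. Like that of~\cite{AAGW13}, our bound on the names therefore holds only with high probability.

Several of our tools are borrowed. Layered induction is due to Azar et al.~\cite{ABKU99}. Chains of arrays with doubly exponentially decreasing traffic appear in~\cite{BK90,AAGW13}, and the initial doubling search is also used in~\cite{AAGW13}. The weight method for searching with lies goes back to Berlekamp~\cite{B64} and Rivest et al.~\cite{RMKWS80}. Renaming through comparator networks, after first acquiring temporary names, is from~\cite{AACGZ11}. Leighton and Plaxton~\cite{LP98} showed that a butterfly tournament nearly sorts a random input. We prove the version we need with a standard potential from the theory of polar codes~\cite{A09,AT09}.

\head{Definitions.}
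The shared memory is an unbounded collection of \emph{test-and-set objects}. A \emph{step} is one access to one object. The first process to access an object \emph{wins}, and all later ones \emph{lose}. Local computation is free.

A \emph{strong adversary} activates the processes and schedules their steps. It sees all coin flips made so far, and it may stop any process forever. A process counts toward $k$ from its activation, which precedes its first coin flip. An algorithm is \emph{wait-free} if every process that keeps being scheduled returns a name. Names are positive integers, and $[n]=\{1,\dots,n\}$.

An \emph{array of size $s$} consists of $s$ objects, called cells. To \emph{probe} it, a process draws a uniformly random cell and then accesses that cell. We say that the process \emph{visits} the array as soon as it draws the cell. We put
\[
b=8c+4,\qquad L(s)=\lceil\log\log s\rceil+b+1 .
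\]

A \emph{comparator network} is an acyclic circuit of gates with two input wires and two output wires. On Boolean inputs, the upper output of a gate is the OR of its inputs and the lower output is their AND. If the inputs equal to $1$ form the set $X$, we write $\Phi(X)$ for the set of outputs equal to $1$. The map $\Phi$ is monotone under inclusion, and $|\Phi(X)|=|X|$.

\begin{lemma}[Ajtai, Koml\'os and Szemer\'edi~\cite{AKS83}]\label{lem:aks}
For every $n\ge2$ there is a comparator network of depth $O(\log n)$, with inputs and outputs numbered by $[n]$, such that $\Phi(X)=\{1,\dots,|X|\}$ for all $X$.
\end{lemma}

We also use two standard tail bounds. If $Y$ is binomial with $B$ trials and success probability at most $\delta$, then $\prob(Y>2\delta B)\le e^{-2\delta^2B}$. If $\Pi$ is Poisson with mean $\mu$, then $\prob(\Pi\le\mu-a)\le e^{-a^2/(2\mu)}$ for $a\ge0$.

\head{Organization of Paper.}
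Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:locate} analyzes its first stage, which yields $O(k\log^7k)$ names. Section~\ref{sec:rename} analyzes the whole algorithm. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:conc} lists the questions that remain.

\section{The \ren{} Algorithm}\label{sec:alg}

A process first runs \loc{} to obtain a temporary name. That name directs it to at most five \emph{filters}, which hand out final names almost consecutively.

\head{The first stage.}
A probe tends to lose in an array much smaller than $k$ and to win in one much larger. A win at any size is useful, since it gives the process a cell of its own. A loss suggests that $k$ is large, but it may be bad luck. The process therefore keeps a weight $w(h)$ for each hypothesis that $k$ is about $2^h$. A win discards the hypotheses under which the new cell is already good enough. A loss halves the weights of the hypotheses that it speaks against.

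The \emph{history} $\sigma\in\{0,1\}^*$ of a process is the sequence of its wins and losses so far. The call $\textsc{Probe}(i)$ probes an array $A_\sigma$ of size $2^i$ and appends the outcome to $\sigma$. Distinct histories have disjoint arrays. In Algorithm~\ref{alg:locate} the history determines the argument of the next call, so the size of $A_\sigma$ is well defined.

\begin{algorithm}[ht]
\caption{\loc}\label{alg:locate}
\begin{algorithmic}[1]
\State $u\gets1$
\While{$\textsc{Probe}(u)$ loses}
  \State $u\gets2u$
\EndWhile
\State $M\gets u$, and $w(h)\gets2^{b+1}u$ for $h=0,\dots,u-1$
\While{$W:=\sum_{h<M}w(h)$ exceeds $1$}
  \State $i\gets$ the least index with $\sum_{h\le i}w(h)\ge W/2$
  \If{$\textsc{Probe}(i)$ wins}
    \State $M\gets i$
  \Else
    \State halve $w(h)$ for every $h\le i$
  \EndIf
\EndWhile
\State $y\gets$ the $M$-bit index of the last cell won
\State \Return the integer $z$ whose binary expansion is $1\sigma y$
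\end{algorithmic}
\end{algorithm}

\head{Networks.}
Processes traverse a comparator network as follows. Each gate is a test-and-set object. Its winner leaves on the upper output, and its loser leaves on the lower output.

The \emph{butterfly} $\mathcal B_t$ has depth $t$, with $2^t$ inputs and with outputs indexed by $\{0,1\}^t$. The network $\mathcal B_0$ is a single wire. To build $\mathcal B_{t+1}$, take two copies of $\mathcal B_t$. For each $v$, join the two outputs with index $v$ by a gate, and index its upper and lower outputs by $v1$ and $v0$. If the inputs are independently $1$ with probability $p$, then output $v$ is $1$ with probability $g_v(p)$, where
\begin{equation}\label{eq:g}
g_{\emptyset}(p)=p,\qquad g_{v1}=2g_v-g_v^2,\qquad g_{v0}=g_v^2 .
\end{equation}
Each $g_v$ is an increasing bijection of $[0,1]$.

\head{Filters.}
A filter either gives an entering process a \emph{label} or \emph{rejects} it. Let $N$ and $q$ be powers of two with $q\ge8$ and $N\ge q^{32}$. Put
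\[
a=N/q,\qquad t=15\log q,\qquad B=N/q^{14},\qquad E=18L(N)\,a .
\]
We call $N$ the \emph{capacity} and $E$ the \emph{error} of $\fil[N,q]$. This filter has three parts.
\begin{enumerate}
\item An \emph{entry array} of size $qN=2^tB$.
\item A network made of $B$ disjoint copies of $\mathcal B_t$, with one input for each entry cell. The $B$ outputs with index $v$ form \emph{class $v$}. Sort the classes by increasing $g_v^{-1}(q^{-2})$, breaking ties arbitrarily. Give the outputs the \emph{ranks} $1,\dots,qN$, class by class in this order.
\item A collection of \emph{traps}. A trap of width $s$ is a sequence of $L(N)$ arrays of size $s$. There is an entry trap of width $8a$, and each of the $q^{15}$ classes has a trap of width $8B/q^2$. Together the traps have $16L(N)a$ cells, which we number from $1$.
\end{enumerate}
The network sends most processes to outputs of low rank. The few that reach a nearly empty class are caught by its trap, and they too receive low labels.

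\begin{algorithm}[ht]
\caption{$\fil[N,q]$}\label{alg:filter}
\begin{algorithmic}[1]
\State Probe the entry array
\If{the probe wins}
  \State traverse the network from that cell, and select the trap of the class reached
\Else
  \State select the entry trap
\EndIf
\State Probe the arrays of the selected trap in order, stopping at the first win
\If{a trap cell was won}
  \State \Return the number of that cell
\EndIf
\If{the network was traversed and the output reached has rank $\rho\le N$}
  \State \Return $16L(N)a+\rho$
\EndIf
\State \textbf{reject}
\end{algorithmic}
\end{algorithm}

\head{The whole algorithm.}
Let $\lambda=\lceil\log(1/\eps)\rceil\ge1$, and let $C_0$ be a sufficiently large integer that depends only on $c$. For $j\ge0$ define
\[
\ell_0=C_0\lambda,\qquad r_j=\lambda+9\lceil\log\ell_j\rceil,\qquad \ell_{j+1}=\ell_j+r_j,\qquad N_j=2^{\ell_j}.
\]
For $j\ge3$, let $F_j$ be a copy of $\fil[N_j,2^{3r_j}]$. The lowest filter, $F_2$, is the network of Lemma~\ref{lem:aks} on $N_4$ wires. A process enters it on the wire given by its temporary name. It takes its output number as its label if that number is at most $N_2$, and it is rejected otherwise. We say that $F_2$ has capacity $N_2$ and error $0$.

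Divide the positive integers into consecutive \emph{blocks}, numbered $2,3,\dots$. Block $j$ consists of $N_j+N_{j-2}$ names for the labels of $F_j$, followed by $N_{j-2}$ \emph{reserve} names.

\begin{algorithm}[ht]
\caption{\ren}\label{alg:rename}
\begin{algorithmic}[1]
\State $z\gets\loc$
\State $i\gets$ the least index $i\ge0$ with $z\le N_i$
\For{$j=\max(2,i-2),\dots,i+2$}
  \State Enter $F_j$
  \If{$F_j$ gives a label $y$}
    \State \Return the $y$th name of block $j$
  \EndIf
\EndFor
\State \Return the $z$th reserve name of block $i+2$
\end{algorithmic}
\end{algorithm}

\section{Analysis of \loc}\label{sec:locate}

\begin{theorem}\label{thm:locate}
Let at most $k\ge2$ processes run \loc{} against a strong adversary. The temporary names are always distinct. With probability $1-O(k^{-c})$, every process makes at most $7\log\log k+O(1)$ probes and every temporary name is at most $C_1k\log^7k$, where $C_1$ depends only on $c$.
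\end{theorem}

We first remove the dependence on the schedule. We then bound the number of probes, and finally the names.

\head{Overcounting.}
For each array $A$, draw in advance an infinite \emph{list} of independent uniform cells. Give the $j$th entry to the $j$th process that visits $A$. The adversary sees an entry only when it is used, so the distribution of the execution is unchanged. No process visits an array twice.

Let $X_A(x)$ be the set of cells among the first $x$ entries, and let
\[
D_A(x)=x-|X_A(x)| .
\]
The function $D_A$ is nondecreasing, and $D_A(x)\le x-1$ for $x\ge1$.

\begin{lemma}\label{lem:over}
In any execution in which at most $x$ processes visit $A$, every cell won in $A$ belongs to $X_A(x)$, and at most $D_A(x)$ processes lose in $A$.
\end{lemma}

\begin{proof}
Only the first $x$ entries are used. A cell that occurs $r\ge1$ times among them causes at most $r-1$ losses.
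\end{proof}

All the good events in this section and the next are properties of the lists alone. When they hold, their consequences hold under every schedule.

\subsection{Proof of Number of Probes}

Put $\kappa=\lceil\log k\rceil+2$, so that $4k\le2^\kappa<8k$. Let $u^*$ be the least power of two that is at least $b\kappa$, and let $T=7\log u^*+3b+4$. Then $T=7\log\log k+O(1)$ and $2^T=O(\log^7k)$.

\begin{lemma}\label{lem:probes}
With probability at least $1-k^{2-b}$, every process makes at most $T$ probes. In every execution, every process makes $O(k)$ probes, and its temporary name satisfies $\log\log(4z)=O(k)$.
\end{lemma}

\begin{proof}
A process that leaves the first loop with value $u$ has made $\log u+1$ probes. It starts the second loop with $W=2^{b+1}u^2$. By the choice of $i$, a win leaves total weight $\sum_{h<i}w(h)<W/2$, and a loss leaves at most $3W/4$. Since $(3/4)^3<1/2$, the second loop has at most $3(2\log u+b+1)$ iterations. The process thus makes at most $7\log u+3b+4$ probes in all.

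Let $A$ be the array of size $2^{u^*}$ in the first loop. We have $D_A(k)=0$ except with probability at most $k^22^{-u^*}\le k^{2-b}$. If $D_A(k)=0$, then $u\le u^*$ for every process. This proves the first claim.

Since $D_A(x)\le x-1$ for every array $A$ and $x\ge1$, at most $k-j$ processes lose their first $j$ probes, for $j\le k$. Hence $\log u\le k-1$ always. The second claim follows, because $z$ has at most $1+|\sigma|+u$ bits.
\end{proof}

\subsection{Proof of Maximum Name}

Let $s\ge4$. Call an array $A$ of size at least $s$ \emph{$s$-regular} if
\[
D_A(x)\le\max\{2x^2/s,\ s^{1/4}\}\ \text{ for all integers }0\le x\le s,
\qquad\text{and}\qquad D_A(\lfloor s^{1/4}\rfloor)\le b .
\]

\begin{lemma}\label{lem:regular}
An array of size at least $s$ is $s$-regular with probability $1-O(s^{-b/2})$.
\end{lemma}

\begin{proof}
Given the earlier entries, entry $j$ repeats one of them with probability at most $(j-1)/s$. Put $\mu=x^2/(2s)$. For an integer $y\ge1$, a union bound over sets of $y$ positions gives
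\[
\prob(D_A(x)\ge y)\le\mu^y/y!\le(e\mu/y)^y .
\]
If $y$ is the least integer exceeding $\max\{4\mu,s^{1/4}\}$, this is at most $(e/4)^{s^{1/4}}$. So the first condition fails with probability at most $s(e/4)^{s^{1/4}}$. For the second condition, take $y=b+1$ and note that $\mu\le s^{-1/2}$.
\end{proof}

Call a sequence of arrays $A_1,A_2,\dots$ a \emph{chain} if every process that visits $A_{j+1}$ has previously lost in $A_j$. The next lemma is the layered induction. It allows the arrays to have different sizes, and it allows other probes to be made between them.

\begin{lemma}\label{lem:chain}
Let $A_1,\dots,A_{L(s)}$ be a chain of $s$-regular arrays. If at most $s/4$ processes visit $A_1$, then no process loses in $A_{L(s)}$.
\end{lemma}

\begin{proof}
Let $x_0$ be the number of visitors of $A_1$, and let $x_j$ be the number of losers in $A_j$. Lemma~\ref{lem:over} gives $x_j\le D_{A_j}(x_{j-1})$. We claim that
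\[
x_j\le\max\{s\,2^{-2^j-1},\ s^{1/4}\}.
\]
This holds for $j=0$. The map $x\mapsto2x^2/s$ sends $s\,2^{-2^j-1}$ to $s\,2^{-2^{j+1}-1}$, and it sends $s^{1/4}$ to a number at most $1$. So the claim follows by induction from regularity.

For $j=\lceil\log\log s\rceil$ we obtain $x_j\le s^{1/4}$, and hence $x_{j+1}\le b$. Each further array reduces a positive count by at least one. Therefore $x_{j+1+b}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locate}]
The history determines when a process stops, so no complete history is a proper prefix of another. Two processes with the same $z$ therefore have the same $\sigma$ and the same $y$. They would have won the same cell of the same array, which is impossible.

Put $s=2^\kappa$. Assume that the good event of Lemma~\ref{lem:probes} holds, and that every array $A_\sigma$ with $|\sigma|<T$ and size at least $s$ is $s$-regular. There are fewer than $2^T$ such arrays. These assumptions therefore fail with probability $O(k^{2-b}+2^Ts^{-b/2})=O(k^{-c})$.

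Suppose that a process finishes with $M>\kappa$. Then $u>\kappa$, and at the end $w(\kappa)\le W\le1$. So $w(\kappa)$ was halved at least $\log u+b+1\ge L(s)$ times. Each halving was caused by a loss in an array of size at least $s$. Consider the first $L(s)$ of these arrays. Any process that visits one of them has the same history up to that point, so it has lost in all the earlier ones. The arrays thus form a chain with at most $k\le s/4$ visitors, contradicting Lemma~\ref{lem:chain}.

Hence $M\le\kappa$ for every process that finishes, and $z<2^{1+T+\kappa}=O(k\log^7k)$.
\end{proof}

\section{Analysis of \ren}\label{sec:rename}

\begin{theorem}\label{thm:main}
Let $0<\eps\le1/2$, and let at most $k\ge2$ processes run \ren{} against a strong adversary. The algorithm is wait-free and the names are always distinct. With probability $1-O(k^{-c})$, every name is at most $k+\eps k/\log k$ and every process takes $O(\log\log k+\log(1/\eps))$ steps. The same bound holds for the expectation of the largest number of steps.
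\end{theorem}

We begin by fixing $C_0$. Since $\ell_j\ge C_0\lambda\ge C_0$, a large enough $C_0$ ensures that, for all $j\ge0$,
\begin{equation}\label{eq:C0}
96r_j\le\ell_j,\qquad 18L(N_j)\le\ell_j^9\le 2^{r_j},\qquad \ell_j^2\ge\max\{C_1,40\}.
\end{equation}
It follows that
\begin{equation}\label{eq:growth}
\ell_{j+1}\le2\ell_j,\qquad N_{j+1}\ge\ell_j^9N_j/\eps\ge4N_j .
\end{equation}
For $j\ge3$ we have $(2^{3r_j})^{32}\le N_j$, so the parameters of $F_j$ are admissible. As $r_j$ is nondecreasing, the error $E_j$ of $F_j$ satisfies
\begin{equation}\label{eq:error}
E_j=18L(N_j)N_j2^{-3r_j}\le N_j2^{-2r_j}\le N_{j-2}.
\end{equation}
The bound $E_j\le N_{j-2}$ also holds for $j=2$, where $E_2=0$.

We first prove the claims about distinctness and steps, and then the bound on the names.

\subsection{Proof of Distinctness and Number of Steps}

\begin{lemma}\label{lem:network}
Suppose that processes enter a comparator network on distinct inputs, all in a set $X$. Under every schedule, those that leave do so on distinct outputs, all in $\Phi(X)$.
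\end{lemma}

\begin{proof}
Evaluate the network on $X$. We show by induction over the gates that each wire carries at most one process, and that it carries one only if its value is $1$. At most two processes reach a gate, so it has at most one winner and one loser. Its upper output is used only if some input is used. Its lower output is used only if both inputs are used.
\end{proof}

\begin{lemma}\label{lem:steps}
The names returned by \ren{} are distinct. A process with temporary name $z$ takes $O(\lambda+\log\log(4z))$ steps after \loc.
\end{lemma}

\begin{proof}
A process that enters $F_2$ has $i\le4$, so $z\le N_4$ and its input wire exists. These wires are distinct by Theorem~\ref{thm:locate}. In the other filters, the inputs are distinct because each was won in the entry array. By Lemma~\ref{lem:network}, and because a trap cell has one winner, the labels given by $F_j$ are distinct. They are at most $N_j+E_j$, so by~\eqref{eq:error} they fit in block $j$. Block $i+2$ has $N_i\ge z$ reserve names, and these are indexed by distinct temporary names.

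The choice of $i$ and~\eqref{eq:growth} give $\ell_i\le\max\{\ell_0,2\log z\}$ and $\ell_{i+2}\le4\ell_i$. The filter $F_2$ takes $O(\ell_4)=O(\lambda)$ steps. For $3\le j\le i+2$, the filter $F_j$ takes at most
\[
1+45r_j+L(N_j)=O(\lambda+\log\ell_j)=O(\lambda+\log\log(4z))
\]
steps. A process enters at most five filters.
\end{proof}

Lemma~\ref{lem:steps} and Theorem~\ref{thm:locate} give the step bound with probability $1-O(k^{-c})$. By Lemmas~\ref{lem:probes} and~\ref{lem:steps}, no process ever takes more than $O(k+\lambda)$ steps. This proves wait-freedom. Since $c\ge1$, it also proves the bound in expectation.

\subsection{Proof of Maximum Name}

We show that most outputs of a butterfly are almost always full or almost always empty. We deduce that a filter wastes few labels, and then we combine the filters.

\begin{lemma}\label{lem:polar}
Let $t=15\log q$ and $p\in[0,1]$. The fraction of indices $v\in\{0,1\}^t$ with $g_v(p)>q^{-2}$ is at most $p+q^{-2}$.
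\end{lemma}

\begin{proof}
Let $\psi(g)=\sqrt{g(1-g)}$. By the Cauchy--Schwarz inequality,
\[
\psi(g^2)+\psi(2g-g^2)=\psi(g)\Bigl(\sqrt{g}\sqrt{1+g}+\sqrt{1-g}\sqrt{2-g}\Bigr)\le\sqrt3\,\psi(g).
\]
By~\eqref{eq:g}, the average of $g_v(p)$ over $v$ is $p$, and the average of $\psi(g_v(p))$ is at most $(\sqrt3/2)^t$. The latter is at most $q^{-3}$, since $(\sqrt3/2)^5<1/2$.

If $g>q^{-2}$, then $q\psi(g)\ge\sqrt{1-g}\ge1-g$. So the indicator of $g>q^{-2}$ is at most $g+q\psi(g)$. Averaging over $v$ proves the lemma.
\end{proof}

Call a filter with capacity $N$ and error $E$ \emph{accurate} if its lists guarantee the following, for every $x$ and every execution in which at most $x$ processes enter it:
\begin{enumerate}
\item[(A1)] every label is at most $x+E$;
\item[(A2)] at most $\max\{0,\,x-N+E\}$ processes are rejected.
\end{enumerate}
By Lemmas~\ref{lem:aks} and~\ref{lem:network}, $F_2$ is always accurate.

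\begin{lemma}\label{lem:filter}
$\fil[N,q]$ is accurate with probability $1-O(N^{-2c})$.
\end{lemma}

\begin{proof}
Write $X(x)$ and $D(x)$ for the quantities of the entry array, and identify the outputs with their ranks. For an integer $0\le x\le N$, put
\[
p_x=1-e^{-(x+a)/(qN)}\le\frac{x+a}{qN}.
\]
Call class $v$ \emph{$x$-sparse} if $g_v(p_x)\le q^{-2}$. The other classes are those with $g_v^{-1}(q^{-2})<p_x$, so they come first in our order. By Lemma~\ref{lem:polar}, they contain at most $qN(p_x+q^{-2})\le x+2a$ outputs. Thus
\begin{equation}\label{eq:rank}
\text{every output of rank greater than $x+2a$ lies in an $x$-sparse class.}
\end{equation}

\head{Good events.}
We use two properties of the lists.
\begin{enumerate}
\item[(G1)] Every array of the filter is $s$-regular, where $s$ is its own size.
\item[(G2)] For every $x\le N$, every $x$-sparse class contains at most $2B/q^2$ elements of $\Phi(X(x))$.
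\end{enumerate}
The filter has $1+(1+q^{15})L(N)=O(N)$ arrays, each of size at least $N/q^{16}\ge\sqrt N$. By Lemma~\ref{lem:regular}, (G1) fails with probability $O(N^{1-b/4})=O(N^{-2c})$.

For (G2), fix $x$ and an $x$-sparse class. Let $\Pi$ be an independent Poisson variable with mean $x+a\le2N$. We have $\Pi\ge x$, and hence $\Phi(X(x))\subseteq\Phi(X(\Pi))$, except with probability $e^{-N/(4q^2)}$. The set $X(\Pi)$ contains each cell independently with probability $p_x$. The $B$ butterflies have disjoint inputs, so the number of elements of $\Phi(X(\Pi))$ in the class is binomial, with $B$ trials and success probability at most $q^{-2}$. It exceeds $2B/q^2$ with probability at most $e^{-2N/q^{18}}$.

Both error probabilities are at most $e^{-N^{1/3}}$, because $N\ge q^{32}$. There are $O(N^2)$ choices of $x$ and the class. So (G2) also fails with probability $O(N^{-2c})$.

Assume from now on that (G1) and (G2) hold. Regularity of the entry array gives
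\begin{equation}\label{eq:entry}
D(N)\le\max\{2N/q,\ (qN)^{1/4}\}=2a .
\end{equation}

\head{Labels.}
Suppose that at most $x\le N$ processes enter. By~\eqref{eq:entry}, at most $2a$ of them select the entry trap. By Lemmas~\ref{lem:over} and~\ref{lem:network} and by (G2), at most $2B/q^2$ select the trap of any given $x$-sparse class. In both cases this is a quarter of the width $s$ of the trap. The arrays of a trap form a chain, and $L(s)\le L(N)$ since $s\le N$. By Lemma~\ref{lem:chain}, no process loses in all the arrays of one of these traps.

By~\eqref{eq:rank}, a process that finishes without winning a trap cell has therefore reached an output of rank at most $x+2a$. So every label is at most $16L(N)a+x+2a\le x+E$. For $x>N$, (A1) holds because no label exceeds $N+E$.

\head{Rejections.}
Put $x_0=N-2a$. For $x\le x_0$, the preceding argument shows that no process is rejected.

Now let $x>x_0$. A rejected process either lost in the entry array or reached an output of rank greater than $N$. The number of rejections is therefore at most
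\begin{equation}\label{eq:rej}
D(x)+|\Phi(X(x))\setminus[N]|=x-|\Phi(X(x))\cap[N]|\le x-|\Phi(X(x_0))\cap[N]| .
\end{equation}
By~\eqref{eq:entry}, $|\Phi(X(x_0))|=x_0-D(x_0)\ge N-4a$. By~\eqref{eq:rank} and (G2), at most $q^{15}\cdot2B/q^2=2a$ of these outputs have rank greater than $N$. So~\eqref{eq:rej} is at most $x-N+6a\le x-N+E$. This proves (A2).
\end{proof}

\begin{lemma}\label{lem:names}
With probability $1-O(k^{-c})$, every name returned by \ren{} is at most $k+\eps k/\log k$.
\end{lemma}

\begin{proof}
Assume that the good event of Theorem~\ref{thm:locate} holds. By~\eqref{eq:C0} and~\eqref{eq:growth}, for any $j$ with $k\le N_j$, every temporary name satisfies
\begin{equation}\label{eq:z}
z\le C_1k\log^7k\le\ell_j^9N_j\le N_{j+1}.
\end{equation}
If $2k<N_2$, then every process has $i\le3$ and starts at $F_2$. This filter rejects nobody and gives names at most $k$.

Otherwise, choose $J\ge2$ with $N_J\le2k<N_{J+1}$. Then $N_J\ge\sqrt{N_{J+1}}\ge\sqrt k$. By Lemma~\ref{lem:filter}, both $F_J$ and $F_{J+1}$ are accurate with probability $1-O(k^{-c})$. Assume that they are. We need no assumption about the other filters.

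By~\eqref{eq:z}, every process has $i\le J+2$, so it starts at a filter of index at most $J$. For $j>J$, it can thus enter $F_j$ only after being rejected by $F_{j-1}$. Since $k-N_{J+1}+N_{J-1}<0$, the filter $F_{J+1}$ rejects nobody. Hence no reserve name of block $J+1$ and no name of a later block is used.

By~\eqref{eq:growth}, the blocks before block $J$ contain at most $\sum_{j<J}2N_j\le3N_{J-1}$ names. There are now two cases.
\begin{itemize}
\item If $F_J$ rejects nobody, then no reserve name of block $J$ and no name of block $J+1$ is used. By (A1) and~\eqref{eq:error}, every name is at most $3N_{J-1}+k+N_{J-2}$.
\item If $F_J$ rejects $x\ge1$ processes, then (A2) gives $x\le k-N_J+N_{J-2}$. At most $x$ processes enter $F_{J+1}$. By (A1) for that filter, every name is at most
\[
3N_{J-1}+(N_J+2N_{J-2})+(x+N_{J-1})\le k+4N_{J-1}+3N_{J-2}.
\]
\end{itemize}
In both cases every name is at most $k+5N_{J-1}$. Finally, $\ell_{J-1}\ge\ell_{J+1}/4\ge(\log k)/4$ and $\ell_{J-1}^8\ge40$. Therefore
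\[
5N_{J-1}\le\frac{5\eps N_J}{\ell_{J-1}^9}\le\frac{10\eps k}{\ell_{J-1}^9}\le\frac{\eps k}{\log k}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

The adversary need not choose $k$ in advance. Apply the theorem to the execution cut off just before the $(k+1)$st activation, and sum the failure probabilities over $k\ge k_0$. For $c\ge2$, the guarantees then hold for all $k\ge k_0$ at once, with probability $1-O(k_0^{1-c})$.

\section{Lower Bound on Number of Steps}\label{sec:lower}

A process learns one bit in each step. When the processes run one after another, adaptivity forces many of them to take names close to their positions in the order. They must therefore learn those positions approximately. The argument allows any number of objects, and it allows the processes to have identifiers and to know $K$.

\begin{theorem}\label{thm:lower}
Let $K\ge16$, $\eps\ge K^{-1/2}$ and $T=\log(\eps^{-1}\ln K)-8$. Consider a wait-free randomized renaming algorithm for $K$ processes that uses only test-and-set objects. Suppose that whenever $k\in[\sqrt K,K]$ of the processes run one after another in a fixed order, all their names are at most $(1+\eps)k$ with probability at least $3/4$. Then:
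\begin{enumerate}
\item in some sequential schedule of the $K$ processes, some process takes more than $T$ steps with probability at least $1/8$;
\item for some $k\in[\sqrt K,K]$ and some sequential schedule of $k$ processes, the expected total number of steps is at least $\frac{\eps}{4+8\eps}\,kT$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $T\ge0$. Put $m=\lfloor\ln K/(12\eps)\rfloor$. Then $m\ge\ln K/(24\eps)$, so $2^T\le m/8$. Define
\[
k_0=\lceil\sqrt K\rceil,\qquad k_i=\lceil(1+2\eps)k_{i-1}\rceil\quad(1\le i\le m).
\]
Since $\eps k_0\ge1$, we have $k_i\le(1+3\eps)k_{i-1}$. Hence $k_m\le2\sqrt K\,e^{3\eps m}\le2K^{3/4}\le K$. The intervals
\[
I_i=\bigl((1+\eps)k_{i-1},\ (1+\eps)k_i\bigr],\qquad1\le i\le m,
\]
are disjoint. Run the $K$ processes one after another in a uniformly random order. Let $P_i$ be the process at an independent, uniformly random position in $\{k_{i-1}+1,\dots,k_i\}$.

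With probability at least $1/2$, the bound on the names holds both for the first $k_{i-1}$ processes and for the first $k_i$. In that event, since names are distinct, at least
\[
k_i-(1+\eps)k_{i-1}\ge(k_i-k_{i-1})/2
\]
of the first $k_i$ processes have names in $I_i$, and none of these is among the first $k_{i-1}$. Therefore
\begin{equation}\label{eq:hit}
\prob(P_i\text{ returns a name in }I_i)\ge1/4 .
\end{equation}

Once its identity and its coin flips are fixed, a process is a binary decision tree, with objects at the internal nodes and names at the leaves. Because the order is random, the tree of $P_i$ has the same distribution for every $i$. Let $\tau$ be a tree with this distribution. It has at most $2^T$ leaves of depth at most $T$. As the intervals are disjoint,
\[
\sum_{i=1}^m\prob(\tau\text{ has a leaf of depth at most $T$ with a name in }I_i)\le2^T\le m/8 .
\]
So for some $i$, the process $P_i$ returns a name in $I_i$ within $T$ steps with probability at most $1/8$. By~\eqref{eq:hit}, it takes more than $T$ steps with probability at least $1/8$. Averaging over the order and the position gives the first claim.

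For the same $i$, the first $k_i$ processes take at least $(k_i-k_{i-1})T/8$ steps in expectation. Since $k_i-k_{i-1}\ge\frac{2\eps}{1+2\eps}k_i$, averaging over the order gives the second claim.
\end{proof}

The theorem allows $\eps$ to be any positive constant when $K$ is large. So no adaptive test-and-set algorithm with $O(k)$ names runs in $o(\log\log k)$ steps per process, or in $o(k\log\log k)$ expected steps in total.

\section{Conclusions and Future Work}\label{sec:conc}

Adaptive renaming from test-and-set objects with $(1+\eps)k$ names takes $\Theta(\log\log k+\log(1/\eps))$ steps for $k^{-1/2}\le\eps\le1/2$. As with \fd{}, the answers to the probes can replace knowledge of the number of participants. Separating the processes by their histories lets one layered induction protect the entire search.

Three questions remain. Our lower bound uses the fact that a step has two possible responses, and we do not know whether large read/write registers permit a faster algorithm. Our algorithm addresses a number of objects that is polynomial in $k/\eps$, and it would be useful to make this number linear. Finally, we have treated only the one-shot problem. In the long-lived problem, names are released and acquired again, and the overcounting of Lemma~\ref{lem:over} no longer applies.

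\end{document}
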